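\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Non-congruences for quantum modular forms]{Congruences and non-congruences for Taylor expansions of quantum modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerzhoy, Kent, and Rolen found Ramanujan-type congruences for the Taylor coefficients at $q=1$ of half-derivatives of unary theta series, a family which contains the Fishburn numbers. We prove a dichotomy for every linear congruence modulo $p^\alpha$ among finitely many such sequences, taken along arbitrary arithmetic progressions. Either it passes an explicit termwise test and holds for all $n$, or it fails for $\gg X^{1/3}$ integers $n\le X$. The only hypothesis is that the sequences are $p$-integral. On the first progression beyond the range of Guerzhoy, Kent, and Rolen, we obtain an exponent which always exceeds $1/2$ and tends to $2/3$ with $p$. The same argument shows that $\gg X^{0.528}$ of the first $X$ Fishburn numbers are odd. In the case excluded by their digit condition, we prove a congruence of Atkin--Swinnerton-Dyer type.
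\end{abstract}

\maketitle

\section{Introduction and statement of results}

Quantum modular forms, as introduced by Zagier \cite{Z2}, are functions on the rational numbers whose failure to be modular is more regular than the functions themselves. A basic example comes from Kontsevich's series
\[F(q):=\sum_{n\ge0}(1-q)(1-q^2)\cdots(1-q^n).\]
By Zagier's strange identity \cite{Z1}, its expansion at any root of unity is the radial asymptotic expansion of $-\frac12\sum_{x\ge1}x\left(\frac{12}x\right)q^{(x^2-1)/24}$. The coefficients in $F(q)=\sum_n\xi(n)(1-q)^n$ are the Fishburn numbers. Andrews and Sellers \cite{AS} discovered congruences for them, which were extended by Garvan \cite{Ga}, Straub \cite{St}, and Ahlgren and Kim \cite{AK}. For instance,
\[\xi(5^\alpha n-1)\equiv\xi(5^\alpha n-2)\equiv0\pmod{5^\alpha}.\]

Guerzhoy, Kent, and Rolen \cite{GKR} placed these results in a general setting, which we enlarge slightly. Let $a,b\in\Q$ with $b\neq0$, and let $\chi\colon\Z\to\Z$ be periodic with mean value zero. We assume that
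\[Q(x):=\frac{x^2-a}{b}\]
is an integer whenever $\chi(x)\ne0$. (Our $a$ is the $a^2$ of \cite{GKR}.) For $b>0$, define $H=H_{a,b,\chi}$ by
\[\sum_{x\ge1}x\chi(x)q^{Q(x)}\sim\sum_{n\ge0}H(n)(1-q)^n\qquad(q\to1^-).\]
Let $\bbL_\chi\colon\Q[x]\to\Q$ be the linear map sending $x^n$ to $L(-n,\chi)$. The expansion is obtained by applying $\bbL_\chi$ to each coefficient of $xq^{Q(x)}$ (see \cite[p.~98]{LZ} and \cite[Theorem 2.2]{GKR}), so that
\begin{equation}\label{Hdef}
H(n)=(-1)^n\,\bbL_\chi\left(x\binom{Q(x)}n\right).
\end{equation}
For $b<0$ we take \eqref{Hdef} as the definition. We put $H(n):=0$ for $n<0$.

The main theorem of \cite{GKR} concerns a class of ``good'' functions $\chi$ and primes $p\nmid b$. It states that
\begin{equation}\label{GKRcong}
H(p^\alpha n-B)\equiv0\pmod{p^\alpha}\qquad(\alpha,n\in\N)
\end{equation}
if all of the symbols
\begin{equation}\label{symbols}
\left(\frac{a-b}p\right),\ \left(\frac{a-2b}p\right),\ \dots,\ \left(\frac{a-Bb}p\right)
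\end{equation}
equal $-1$. The value $0$ is also allowed, provided that the coefficient of $p$ in the $p$-adic expansion of $-a/b$ is not $p-1$. Later work gave congruences of this shape for further strange series \cite{AKL}, for the torus knots $T(3,2^t)$ \cite{Bi}, and at other roots of unity \cite{Go}. All of these results are sufficient conditions. A converse is asked for in \cite{GKR}, and special cases are conjectured in \cite{Ga,GKR,St}. We study a stronger question.

\begin{question}
Which linear congruences hold among the sequences $H_{a,b,\chi}$, and how often must the others fail?
\end{question}

To state the answer, put $\chi^*(x):=\chi(x)+\chi(-x)$ and
\[h(x,n):=(-1)^nx\chi^*(x)\binom{Q(x)}n\]
for integers $x\ge1$ and $n\ge0$. We set $h(x,n):=0$ if $n<0$ or if $x$ is not a positive integer. Throughout, $\gg$ refers to $X\to\infty$, and the implied constant may depend on everything except $X$.

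\begin{theorem}\label{main}
Let $p$ be a prime and $\alpha\in\N$. Let $H_i=H_{a_i,b_i,\chi_i}$ be finitely many $p$-integral sequences, with associated functions $h_i$, and let
\[R(n):=\sum_i\rho_i(n)H_i(A_in+B_i),\]
where $A_i\in\N$, $B_i\in\Z$, and each $\rho_i\colon\Z\to\Z$ is periodic modulo $p^\alpha$. Write $A_i'$ for the prime-to-$p$ part of $A_i$.
\begin{enumerate}
\item Suppose that for all $A'\in\N$, $r\in\Q$, and $n\in\Z$,
\begin{equation}\label{test}
\sum_{i:\,A_i'=A'}\rho_i(n)\,h_i\left(\sqrt{A_ib_ir},\,A_in+B_i\right)\equiv0\pmod{p^\alpha}.
\end{equation}
Then $R(n)\equiv0\pmod{p^\alpha}$ for all $n\in\Z$.
\item In every other case,
\[\#\{0\le n\le X: R(n)\not\equiv0\pmod{p^\alpha}\}\gg X^{1/3}.\]
\end{enumerate}
\end{theorem}

\noindent{\it Three remarks.}

\noindent 1) There is no goodness condition, and $p$ may divide $2b_i$ or the period of $\chi_i$. If $p$ does not divide the period, then $p$-integrality is automatic by Lemma \ref{sum}.

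\smallskip
\noindent 2) The theorem covers relations of the kind studied in \cite{Ga}, recurrences with polynomial coefficients, congruences between progressions with different moduli, and congruences between different quantum modular forms.

\smallskip
\noindent 3) We do not claim that the exponent $1/3$ is sharp. We expect positive density, which we are unable to prove.
\smallskip

For a single progression the test becomes very simple.

\begin{corollary}\label{cor}
Let $H=H_{a,b,\chi}$ be $p$-integral, and let $A,\alpha\in\N$ and $B\in\Z$. Let $p^e$ be the exact power of $p$ dividing $A$, and let $B_0\in[0,p^e)$ be the residue of $B$. If
\begin{equation}\label{simpletest}
x\chi^*(x)\binom{Q(x)}{B_0}\equiv0\pmod{p^\alpha}\qquad\text{for all }x\in\N,
\end{equation}
then $H(An+B)\equiv0\pmod{p^\alpha}$ for all $n$. Otherwise, for every $c\in\Z$, there are $\gg X^{1/3}$ integers $0\le n\le X$ with $H(An+B)\not\equiv c\pmod{p^\alpha}$.
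\end{corollary}

The hypotheses of \eqref{GKRcong} imply \eqref{simpletest} by Kummer's theorem (see \cite[Section 3]{GKR}), so the first assertion contains \eqref{GKRcong}. For the whole sequence, and for the first $B$ at which a symbol in \eqref{symbols} equals $1$, we can go beyond $X^{1/2}$. Put
\[\tau_p:=\frac{\log\left(p(p+1)/2\right)}{3\log p}.\]
Then $\tau_p>1/2$ for every $p$, $\tau_2=0.528\ldots$, and $\tau_p\to2/3$ as $p\to\infty$.

\begin{theorem}\label{beyond}
Let $H=H_{a,b,\chi}$ be $p$-integral, and let $\alpha\in\N$.
\begin{enumerate}
\item If $H$ is not identically zero modulo $p^\alpha$, then $H(n)\not\equiv0\pmod{p^\alpha}$ for $\gg X^{\tau_p}$ integers $n\le X$.
\item Suppose that $p$ is odd and does not divide the period of $\chi$, that $a\in\Z_p$ and $b\in\Z_p^\times$, and that $\chi^*$ is not identically zero modulo $p$. If $B\le p$ and exactly one of the symbols \eqref{symbols} equals $1$, then $p\nmid H(p^\alpha n-B)$ for $\gg X^{\tau_p}$ integers $n\le X$.
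\end{enumerate}
\end{theorem}

Finally, suppose that none of the symbols \eqref{symbols} equals $1$. The digit condition of \cite{GKR} leaves out exactly the case where $p^2\mid a-jb$ for some $j\le B$. Here the right side of \eqref{GKRcong} is replaced by a second Taylor coefficient.

\begin{theorem}\label{ASD}
Suppose that $p$ does not divide the period of $\chi$, that $a\in\Z_p$ and $b\in\Z_p^\times$, and that none of $a-b,\dots,a-Bb$ is a nonzero square modulo $p$. Suppose also that $p^2\mid a-jb$ with $1\le j\le B$. Put $a':=b+(a-jb)/p^2$ and $\chi'(x):=\chi(px)$. Then for all $\alpha\ge2$ and $n\ge1$,
\[H_{a,b,\chi}(p^\alpha n-B)\equiv(-1)^{j-1}\binom{B-1}{j-1}\,p\,H_{a',b,\chi'}(p^{\alpha-2}n-1)\pmod{p^\alpha}.\]
\end{theorem}

Our proofs that congruences hold follow the termwise method of \cite{GKR}. The self-similarity behind Theorem \ref{ASD} appears in the dissections of Garvan \cite{Ga} and Goswami \cite{Go}. For the lower bounds we restrict a $p$-adic measure to small discs and use the independence of series $(1-t)^\gamma$ with $\gamma\in\Z_p$. These two ideas go back to Ferrero and Washington \cite{FW} and Sinnott \cite{Si}; see also \cite{AMP}. To make them quantitative, we arrange the coefficients in a matrix and bound its rank from below. Theorem \ref{beyond} uses instead poles of high order and a weight bound of Massey, Costello, and Justesen \cite{MCJ}.

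Section \ref{Prelim} contains the $p$-adic tools, an independence lemma, and a spacing estimate. We prove Theorem \ref{main} and Corollary \ref{cor} in Section \ref{ProofMain}, and Theorems \ref{beyond} and \ref{ASD} in Section \ref{ProofOthers}. Section \ref{Examples} gives examples.

\section{Preliminaries}\label{Prelim}

\subsection{A $p$-adic summation}
Let $\mathcal O$ be the ring obtained from $\Z_p$ by adjoining all roots of unity of order prime to $p$. The letter $\zeta$ always denotes such a root of unity \emph{other than $1$}, or its reduction modulo $p$. A function $g$ from $\Z$ to an $\mathcal O$-module is \emph{admissible} if it is a finite sum
\[g(x)=\sum_\zeta\zeta^xg_\zeta(x),\]
where the $g_\zeta$ have a common period $N$ which is a power of $p$. By Fourier inversion, $g_\zeta(x)$ is an $\mathcal O$-linear combination of the values of $g$ on $x+N\Z$. A periodic function $\Z\to\Z$ is admissible exactly when it has mean value zero on every residue class modulo every power of $p$. In particular, $\chi$ is admissible if its period is prime to $p$.

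For admissible $g$, put
\[\bbS(g):=\sum_\zeta\frac1{1-\zeta^N}\sum_{0\le x<N}\zeta^xg_\zeta(x).\]
This is integration against the measures of Koblitz \cite{Ko}. It is also the value at $z=1$ of the rational function $\sum_{x\ge0}g(x)z^x$. Hence for every power $N$ of $p$,
\begin{equation}\label{rules}
\bbS(g)=\sum_{0\le x<N}g(x)+\bbS\big(g(x+N)\big),\qquad \bbS(g)=\sum_{0\le x_0<N}\bbS\big(g(x_0+Nx)\big).
\end{equation}
We apply $\bbS$ to power series coefficient by coefficient.

Let $\Omega$ be the set of nonzero $x\in\Z_p$ whose unit part is congruent to one of $1,\dots,(p-1)/2$ modulo $p$, or to $1$ modulo $4$ if $p=2$. Then $\Z_p\setminus\{0\}$ is the disjoint union of $\Omega$ and $-\Omega$.

\begin{lemma}\label{sum}
The following are true.
\begin{enumerate}
\item If $H_{a,b,\chi}$ is $p$-integral, then $\chi^*$ is admissible.
\item Let $\chi$ be admissible, and let $f\in x\Q[x]$ take integer values on the support of $\chi$. Then $\chi f$ is admissible modulo $p^\alpha$, the number $\bbL_\chi(f)$ is $p$-integral, and $\bbL_\chi(f)\equiv\bbS(\chi f)\pmod{p^\alpha}$.
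\item If $g$ is admissible and vanishes on $p^\alpha\Z$, then $\bbS(g)=\bbS\big(\one_\Omega(x)(g(x)-g(-x))\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal B\colon\Q[w]\to\Q$ be the linear map sending $w^n$ to the $n$th Bernoulli number. It is $p$-adically bounded, by the von Staudt--Clausen theorem. For any period $M$ of $\chi$, the formula for $L(-n,\chi)$ in terms of Bernoulli polynomials reads
\begin{equation}\label{bern}
\bbL_\chi(G')=-\frac1M\sum_{x=1}^M\chi(x)\,\mathcal B\big(G(x+Mw)\big)\qquad(G\in\Q[x]).
\end{equation}
Take $x_0\ne0$ with $\chi^*(x_0)\neq0$, take $j$ large, and put $E(y):=\binom{y-Q(x_0)-1}{p^j-1}$. By Lucas' theorem, $E$ is congruent modulo $p$ to the indicator function of $Q(x_0)+p^j\Z$. We apply \eqref{bern} to $G=E(Q(x))^{p^n}$ and let $n\to\infty$.

The coefficients of $p^nE^{p^n-1}E'$ in the basis $\binom ym$ tend to $0$ uniformly in $m$. Since $H$ is $p$-integral, the left side of \eqref{bern} tends to $0$. If $M$ is divisible by a large enough power of $p$, then $E(Q(x+Mw))-E(Q(x))\in p\Z_p[w]$ for all $x\in\Z$. For $x$ in the support of $\chi$, the polynomial $G(x+Mw)$ therefore tends to $1$ or $0$, uniformly in its coefficients, according to whether $Q(x)\equiv Q(x_0)\pmod{p^j}$. So $\chi$ has mean value zero on the set defined by this congruence. That set consists of the two classes $\pm x_0$ modulo a large power of $p$, which proves (1).

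(2) The Taylor series of $\sum_{x\ge1}\chi(x)e^{-xs}$ at $s=0$ is $\sum_nL(-n,\chi)(-s)^n/n!$. Hence $\bbL_\chi(f)$ is the value at $z=1$ of $\sum_{x\ge0}\chi(x)f(x)z^x$. Let $N$ be a large power of $p$, and write $f(x_0+Nw)=\sum_if_i(x_0)\binom wi$. Then
\[\bbL_\chi(f)=\sum_\zeta\sum_{0\le x_0<N}\zeta^{x_0}\chi_\zeta(x_0)\sum_if_i(x_0)\frac{\zeta^{Ni}}{(1-\zeta^N)^{i+1}}.\]
For large $N$ we have $p^\alpha\mid f_i(x_0)$ for all $i\ge1$. Also $f_0(x_0)=f(x_0)$ is $p$-integral whenever some $\chi_\zeta(x_0)$ is nonzero, because the class of $x_0$ then meets the support of $\chi$. The claims follow.

(3) If $g(x)=\zeta^x\one_{x_0+N\Z}(x)$ with $0<x_0<N$, then
\[\bbS(g(-x))=\frac{\zeta^{x_0-N}}{1-\zeta^{-N}}=-\bbS(g).\]
By linearity this holds for all admissible functions vanishing on $p^\alpha\Z$. Apply it to $\one_{-\Omega}\,g$.
\end{proof}

\subsection{Power series with $p$-adic exponents}
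Let $D$ be prime to $p$, and let $k$ be a finite field of characteristic $p$ containing the $D$th roots of unity. A \emph{level} is a power of $|k|$. For a level $N$ and $G\in k[[t]]$ we have $G(t)^N=G(t^N)$. Put $U_N(\sum c_nt^n):=\sum c_{Nn}t^n$.

The letters $T$ and $u$, with or without subscripts, denote polynomials
\[T=\omega t^d,\qquad u=1-T,\qquad\text{where }d\mid D\text{ and }\omega^{D/d}=1.\]
Thus $t^D=T^{D/d}$. If $y\in\Z_p$, and $N$ is a power of $p$ with $\omega^N=\omega$, then
\begin{equation}\label{U}
U_N\left(\frac Tu\,u^y\right)=\begin{cases}\dfrac Tu\,u^{y/N}&\text{if }N\mid y,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
To see this, write $y-1=s+Ny'$ with $0\le s<N$, and note that $U_N(Tu^s)$ is $T$ if $s=N-1$ and is $0$ otherwise.

A \emph{monomial} is a product $\prod_{\epsilon^D=1}(1-\epsilon t)^{v_\epsilon}$ with exponent vector $(v_\epsilon)\in\Z_p^D$. Each $u$ is a monomial whose exponents are $0$ or $1$.

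\begin{lemma}\label{indep}
Let $t_0$ be a zero of $u=1-\omega t^d$. Take finitely many monomials $\pi_l$, with exponent vectors pairwise incongruent modulo $\Z^D$, in which the factor vanishing at $t_0$ has exponent $0$. Let $\varphi_1,\dots,\varphi_m$ be the products $t^i\pi_l$ with $0\le i<d$. Then for each $r\in\N$, every sufficiently large $\Delta$ has the following property.

Let $L\ge\Delta$ and $K$ be levels, and let $\mathcal E\subset\Z/L\Z$ contain at most $r$ of any $\Delta$ consecutive residues. Consider all finite relations
\begin{equation}\label{relation}
\sum_{\mu,\gamma}\lambda_{\mu,\gamma}\,\varphi_\mu u^\gamma\equiv0\pmod{t^{KL}}
\end{equation}
with $\lambda_{\mu,\gamma}\in k$, in which each $\gamma\in\Z_p$ reduces into $\mathcal E$. The associated vectors $\big(\sum_{\gamma\equiv e}\lambda_{\mu,\gamma}\big)_{\mu\le m,\,e\in\mathcal E}$ form a space of dimension at most $3DmL/K$.
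\end{lemma}

\begin{proof}
We first work at $t_0$, where $u$ is a local parameter. Let $\hat\pi_l,\hat\varphi_\mu\in k[[u]]$ be obtained by replacing each factor $1-\epsilon t$ by $(1-\epsilon t)/(1-\epsilon t_0)$. We claim that the $\hat\pi_l$ are linearly independent over $k(t)$.

Otherwise, take a shortest relation and divide it by one of its terms. Every Hasse derivative of a term is a $k(t)$-multiple of that term, and those of positive order kill the term $1$. By minimality they kill every term. So some quotient $\hat\pi_l/\hat\pi_{l'}$ with $l\ne l'$ is a rational function $G$. Let $(v_\epsilon)$ be its exponent vector. For every level $N$, the function $G\prod(1-\epsilon t)^{-(v_\epsilon\bmod N)}$ is an $N$th power in $k((u))$, and hence in $k(t)$. Thus $v_\epsilon$ equals the order of $G$ at $1/\epsilon$, which is an integer. This contradiction proves the claim.

It follows that the $\hat\varphi_\mu$ are linearly independent over $k(u)$. Hence for large $\Delta$ there is no congruence
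\begin{equation}\label{short}
\sum_\mu\hat\varphi_\mu G_\mu\equiv0\pmod{u^\Delta}
\end{equation}
in which each $G_\mu\in k[u]$ has at most $r$ terms and some $G_\mu(0)\neq0$. Indeed, since $k$ is finite, such congruences for unbounded $\Delta$ would have a limit point, which would be a nontrivial relation over $k[u]$.

Let $\bar\varphi_\mu\in k[t]$ be obtained by reducing the exponents of $\pi_l$ into $[0,L)$. Regard $\mathcal E$ as a subset of $[0,L)$, and put $S:=t^L$. The polynomials $\bar\varphi_\mu u^e$ with $e\in\mathcal E$ are linearly independent over $k(S)$. To see this, note that $S\in k[[u^L]]$. A relation would therefore give $\sum\bar\varphi_\mu G_\mu=0$, where the $G_\mu\in k[[u]]$ are not all zero and have exponents in $\mathcal E+L\Z$. Modulo $u^L$, each $\bar\varphi_\mu$ is a nonzero constant times $\hat\varphi_\mu$. Dividing by the lowest power of $u$ present in the $G_\mu$ gives \eqref{short}, which is impossible.

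Write these polynomials as the columns of a matrix $\mathcal M$ over $k[S]$, in the basis $1,t,\dots,t^{L-1}$. There are at most $mL$ columns, and the entries have degree at most $3D$. So $\mathcal M$ has a nonzero maximal minor, of degree at most $3DmL$.

Now return to $t=0$. If $\gamma\equiv e\pmod L$, then $\varphi_\mu u^\gamma\in\bar\varphi_\mu u^e(1+Sk[[S]])$. So \eqref{relation} gives a vector $\mathbf v$ over $k[[S]]$ with $\mathcal M\mathbf v\equiv0\pmod{S^K}$, and $\mathbf v(0)$ is the associated vector. Suppose that $n$ such vectors have independent constant terms. Completing them to an invertible matrix over $k[[S]]$, we find that $S^{nK}$ divides every maximal minor of $\mathcal M$. Hence $nK\le3DmL$.
\end{proof}

\subsection{Spacing of the values of a quadratic polynomial}

\begin{lemma}\label{spacing}
Let $c\in\Z_p^\times$ be irrational with $c^2\in\Q$. Let $\gamma\in\Z_p$ be either $0$ or outside $\Q+\Q c$. Fix $\Delta\ge1$ and powers $K,K'$ of $p$. For a power $V$ of $p$, let
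\[f(w)=c(w+\delta)+\eta(w+\delta)^2,\qquad\delta\in\Z_p,\quad\eta\in K'KV\Z_p^\times.\]
Count the pairs of integers $w,w'\in[0,V)$, distinct if $\gamma=0$, such that
\[f(w)-f(w')\equiv V\gamma+v\pmod{KV^2}\quad\text{for some integer }|v|\le\Delta V.\]
As $V\to\infty$, their number is at most $C(c)\Delta^2V/K+o(V)$, uniformly in $\delta$ and $\eta$. The constant $C(c)$ depends only on $c$.
\end{lemma}

\begin{proof}
If $w=w'$, then $\gamma$ is congruent modulo $KV$ to an integer of size at most $\Delta$. This is impossible for large $V$. Otherwise write $w-w'=jV/Y$, where $Y\le V$ is a power of $p$, $p\nmid j$, and $|j|<Y$. Then $v=v_1V/Y$ for an integer $|v_1|\le\Delta Y$, and
\begin{equation}\label{collide}
cj+\eta j(w+w'+2\delta)\equiv Y\gamma+v_1\pmod{KVY}.
\end{equation}
Fix $Y_0\ge K'$. For $Y\le Y_0$, the number $cj-Y\gamma-v_1$ lies in a fixed finite set of nonzero elements of $\Z_p$. By \eqref{collide} it is divisible by $KV$, which is impossible for large $V$.

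For $Y>Y_0$ we have $cj-v_1\equiv Y\gamma\pmod{K'KV}$. If $(x,y)$ is the difference of two distinct solutions $(j,v_1)$, then $c^2x^2-y^2$ is nonzero and divisible by $K'KV$. Hence $\max(|x|,|y|)\gg_c\sqrt{K'KV}$, and there are $O_c(1+\Delta^2Y^2/(K'KV))$ solutions. For each one, \eqref{collide} determines $w+w'$ modulo $Y/K'$, leaving at most $2K'V/Y$ pairs. Summing over $Y$ gives $O_c(K'V/Y_0+\Delta^2V/K)$. Since $Y_0$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{ProofMain}

We begin with two reductions. After splitting $n$ into residue classes, we may assume that the $\rho_i$ are constant. This multiplies all the $A_i$ by the same factor, so it only rescales $r$ and $A'$ in \eqref{test}.

Next, for $l\in\N$, replace $(a,b,\chi)$ by $(l^2a,l^2b,\chi^*(x/l))$, where $\chi^*$ is zero off $\Z$. By \eqref{bern} and the symmetry of Bernoulli polynomials, this multiplies $H$ by $2l$. It also multiplies $h(\sqrt{Abr},\cdot)$ by $2l$. We do this for each $i$ with a suitable $l_i$, multiply $R$ by $2\prod l_i$, and raise $\alpha$ accordingly. By Lemma \ref{sum}(1), we may thus assume that
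\begin{equation}\label{normal}
\text{each $\chi_i$ is admissible, and }A_ib_i=A_jb_j\text{ whenever }\frac{A_ib_i}{A_jb_j}\text{ is a square in }\Q.
\end{equation}
Now every sum in \eqref{test} which has a nonzero term takes the form
\begin{equation}\label{test2}
\sum_{i:\,A_i'=A',\ A_ib_i=\lambda}\rho_i\,h_i(x,A_in+B_i)\qquad(x\in\N,\ \lambda\in\Q^\times),
\end{equation}
with $r=x^2/\lambda$. Conversely, every nonempty sum \eqref{test2} occurs in \eqref{test}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Fix $n$. By \eqref{Hdef} and Lemma \ref{sum}(2), $R(n)\equiv\bbS(g)\pmod{p^\alpha}$, where
\[g(x):=\sum_i\rho_i(-1)^{A_in+B_i}x\chi_i(x)\binom{Q_i(x)}{A_in+B_i}.\]
For $x\in\N$, the difference $g(x)-g(-x)$ is the sum of \eqref{test2} over $A'$ and $\lambda$. It therefore vanishes modulo $p^\alpha$, and Lemma \ref{sum}(3) gives $\bbS(g)\equiv0$.
\end{proof}

For part (2) we pass to characteristic $p$.

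\begin{definition}
A \textbf{standard series} is a finite sum
\[\Phi=\sum_j\frac{T_j}{u_j}\,\bbS\left(g_j(x)\,u_j^{\kappa_jx^2+\beta_j}\right)\in k[[t]],\]
where $\kappa_j\in\Q^\times$, $\beta_j\in\Q$, and $g_j\colon\Z\to k$ is admissible, with all its roots of unity $\zeta$ in $k$. We require that $\kappa_jx^2+\beta_j\in\Z$ on the support of $g_j$, and that the closure $\Sigma_j\subset\Z_p$ of this support lie in $\Omega$. The index $j$ is \textbf{active} if $\kappa_jx^2+\beta_j$ has a root $\theta_j\in\Sigma_j$.
\end{definition}

The set $\Sigma_j$ is compact and open. The root $\theta_j$ is nonzero and unique, since $\Sigma_j\subset\Omega$.

\begin{lemma}\label{reduce}
Suppose that \eqref{test} fails. Then there are $D$, $k$, an integer $n_0$, and a standard series $\Phi$ with the following properties.
\begin{enumerate}
\item Every exponent of $t$ occurring in $\Phi$ has the form $D(n+n_0)$ with $R(n)\not\equiv0\pmod{p^\alpha}$.
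\item There is an active index $0$ such that $\theta_0\notin\Q$, and such that $\theta_j\notin\Q\theta_0$ for every other active $j$ with $u_j=u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the generating function.}
Let $D$ be the least common multiple of the $A_i'$. Consider one index $i$, drop it from the notation, and write $A=p^eA'$ and $d=D/A'$. We have
\[(1-z)^{p^{e+\alpha-1}}\equiv(1-z^{p^e})^{p^{\alpha-1}}\pmod{p^\alpha}.\]
So if $y\in\Z$ has least nonnegative residue $y_0$ modulo $p^{e+\alpha-1}$, then
\[\sum_{n\in\Z}(-1)^{p^en+B}\binom y{p^en+B}z^n\equiv E_{y_0}(z)(1-z)^{(y-y_0)/p^e}\pmod{p^\alpha},\]
where $E_{y_0}\in\Z[z^{\pm1}]$ is the left side for $y=y_0$. Substitute $z=\omega t^d$ and average over $\omega^{A'}=1$. Then put $y=Q(x)$, multiply by $\rho x\chi(x)$, apply $\bbS$, and sum over $i$. We obtain
\begin{equation}\label{gen}
\sum_{n\in\Z}R(n)t^{Dn}\equiv\sum_\sigma\bbS\left(g_\sigma(x;T_\sigma)\,u_\sigma^{\kappa_\sigma x^2+\beta_\sigma}\right)\pmod{p^\alpha}.
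\end{equation}
Here $g_\sigma$ is admissible with values in $(\mathcal O/p^\alpha)[T_\sigma^{\pm1}]$. It vanishes on $p^\alpha\Z$ and wherever the exponent is not an integer. The terms coming from $i$ have $\kappa_\sigma=A_i'/(A_ib_i)$.

By absorbing nonnegative powers of $u_\sigma$ into $g_\sigma$ and collecting terms, we may assume that the triples $(u_\sigma,\kappa_\sigma,\beta_\sigma\bmod\Z)$ are distinct. By \eqref{normal}, two different values of $\kappa$ attached to the same $u$ have a nonsquare ratio.

The generating function of \eqref{test2} is the sum of $(g_\sigma(x)-g_\sigma(-x))u_\sigma^{\kappa_\sigma x^2+\beta_\sigma}$ over those $\sigma$ with $\deg u_\sigma=D/A'$ and $\kappa_\sigma=A'/\lambda$. Since \eqref{test} fails, some $g_\sigma$ is not even. By Lemma \ref{sum}(3) we may replace each $g_\sigma$ in \eqref{gen} by $\one_\Omega(x)(g_\sigma(x)-g_\sigma(-x))$. Let $p^v$ be the largest power of $p$ dividing all these functions, so that $v<\alpha$. Divide by $p^v$, reduce modulo $p$, and let $k$ contain the finitely many constants involved. We keep the notation $g_\sigma$.

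\emph{Step 2: an active index.}
Multiply by $t^{Dn_1}$ with $n_1$ large, and expand
\[t^{Dn_1}g_\sigma(x;T_\sigma)=\frac{T_\sigma}{u_\sigma}\sum_{s\ge1}g_{\sigma,s}(x)u_\sigma^s.\]
This gives a standard series satisfying (1), indexed by $j=(\sigma,s)$, with $\beta_j=\beta_\sigma+s$. The triples $(u_j,\kappa_j,\beta_j)$ are distinct.

Choose $\sigma$ and $x_0$ with $G(T):=g_\sigma(x_0;T)\neq0$. By periodicity, $g_\sigma(x;T)=G(T)$ on a dense subset of a $p$-adic neighborhood of $x_0$. Since $x_0\ne0$, the image of this neighborhood under $\kappa_\sigma x^2+\beta_\sigma$ contains a residue class modulo some power $N$ of $p$. As $p\nmid D$, we can choose $n_1$ so that $t^{Dn_1}G=T^{Nm}G_1(T)$, where $m\ge1$ and $G_1$ is a polynomial with $G_1(0)\ne0$. Now
\[T^{Nm-1}G_1=(1-u^N)^{m-1}\,T^{N-1}G_1,\qquad T^{N-1}G_1\equiv G_1(0)\sum_{s=0}^{N-1}u^s\pmod{1-u^N}.\]
So the exponents of $u$ in $T^{Nm-1}G_1$ meet every class modulo $N$. Hence some $(\sigma,s)$ is active.

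\emph{Step 3: separating the roots.}
Fix a polynomial $u$ belonging to an active index, and put $A':=D/\deg u$. Among the active $j$ with $u_j=u$, let the index $0$ have $|\beta_j|$ minimal. Note that $\beta_0\ne0$.

Multiply the series by $t^{DJ}$, where $J$ is a large power of $p$. Since $t^{DJ}=(1-u_j^J)^{D/\deg u_j}$, the result is again standard. A term $j$ with $u_j=u$ splits into terms $(j,m)$ for $0\le m\le A'$, with $\beta_j$ replaced by $\beta_j+mJ$ and $g_j$ by $\pm\binom{A'}mg_j$. The set $\{\kappa_jx^2:x\in\Sigma_j\}$ is compact and open. So for large $J$, the index $(0,A')$ is active, and $(j,m)$ can be active only if $j$ was.

Let $\mathcal P$ be a finite set of primes. We claim that for arbitrarily large $J$ there is a prime $\ell\notin\mathcal P$ at which $\beta_0+A'J$ has odd valuation. If not, then $\beta_0+A'p^{2i}=C_iy_i^2$ for all large $i$, with $y_i\in\N$ and with $C_i$ in a finite set. For some $C$ and $e\ge1$ we then have $C_i=C_{i+e}=C$ infinitely often. For these $i$,
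\[y_{i+e}^2-(p^ey_i)^2=\beta_0(1-p^{2e})/C\neq0.\]
This has finitely many integer solutions, whereas $y_i\to\infty$. The claim follows.

Take $\mathcal P$ so large that $A'$, the $\kappa_j$, and all nonzero numbers among the $\beta_j$ and $A'\beta_j-m\beta_0$ are units outside $\mathcal P$. The square of the root belonging to $(j,m)$ is $-(\beta_j+mJ)/\kappa_j$. For $(0,A')$ it has odd, positive valuation at $\ell$, so this root is irrational.

Let $(j,m)$ be another active index with $u_j=u$. If $A'\beta_j\ne m\beta_0$, then the square of its root is a unit at $\ell$. If $A'\beta_j=m\beta_0$, then minimality forces $m=A'$ and $\beta_j=\beta_0$, so $\kappa_j/\kappa_0$ is not a square. In both cases the ratio of the two roots is irrational. Thus (2) holds for the index $(0,A')$, and (1) holds with $n_0=n_1+J$.
\end{proof}

The operators $U_N$ localize a standard series at its roots.

\begin{lemma}\label{local}
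Let $\Phi$ be standard. For each active $j$ there are $c_j\in\Q\theta_j\cap\Z_p^\times$ and $\eta_j\in\Q^\times$ such that, for every large level $L_0$,
\[U_{L_0}\Phi=\sum_{j\ \mathrm{active}}\frac{T_j}{u_j}\sum_\zeta a_{j,\zeta}\,\bbS\left(\zeta^wu_j^{f_j(w)}\right),\qquad f_j(w)=c_j(w+\delta_j)+\eta_jL_0(w+\delta_j)^2.\]
Here $\delta_j\in\Z_p$ and $a_{j,\zeta}\in k$ depend on $L_0$, and for each $j$ some $a_{j,\zeta}$ is nonzero.
\end{lemma}

\begin{proof}
By \eqref{U}, only those $x\in\Sigma_j$ with $L_0\mid\kappa_jx^2+\beta_j$ contribute. For large $L_0$ there are none unless $j$ is active. If $j$ is active, they form the class $\theta_j+\mu L_0\Z_p$, where $\mu:=|2\kappa_j\theta_j|_p$. Write its nonnegative integers as $x=\theta_j+\mu L_0(w+\delta_j)$ with $w=0,1,2,\dots$, and use \eqref{rules}. This gives the formula, with $c_j=2\kappa_j\theta_j\mu$ and $\eta_j=\kappa_j\mu^2$. On this class $g_j$ is a combination of functions $\zeta^w$, and it is nonzero because $\theta_j\in\Sigma_j$.
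\end{proof}

By Lemma \ref{reduce}, the next result completes the proof of Theorem \ref{main}.

\begin{proposition}\label{third}
A standard series $\Phi$ satisfying Lemma \ref{reduce}(2) has $\gg X^{1/3}$ nonzero coefficients of index at most $X$.
\end{proposition}

\begin{proof}
We will fix levels $K_1,K_2,K_3$, in this order, and then let a level $V$ tend to infinity. Put
\[N:=V/K_1,\qquad L:=K_3K_2V,\qquad L_0:=C_0K_1L,\]
where $C_0$ is a fixed level with $C_0\eta_j\in\Z_p$ for all active $j$. Let $\Psi:=U_{L_0}\Phi$, in the notation of Lemma \ref{local}. We omit the subscript $0$ from $T_0,u_0,c_0,f_0$.

For $G\in k[[t]]$, let $\rk G$ be the least $m$ for which
\[G\equiv\sum_{i=1}^mP_i(t)G_i(t^V)\pmod{t^{VL}}\]
with $G_i\in k[[t]]$ and polynomials $P_i$ of degree less than $V$. Then
\[\rk(G+G')\le\rk G+\rk G',\qquad\rk(GG')\le2\rk G\,\rk G',\qquad\rk u_j^\gamma\le D\quad(\gamma\in\Z_p).\]
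The last bound follows by writing $\gamma=s+V\gamma'$ with $0\le s<V$. Also, $G$ has at least $\rk G$ nonzero coefficients of index below $VL$. Since $L_0VL$ is a constant multiple of $V^3$, it suffices to show that $\rk\Psi\gg V$.

\emph{Step 1: removing all terms but one.}
In this step, implied constants depend only on $\Phi$ and $k$, and not on the $K_i$. Put $F_{j,\zeta}:=\bbS(\zeta^wu_j^{f_j(w)})$. For $i\in\Z$ we have
\begin{equation}\label{linear}
f_j(w+Ni)\equiv f_j(w)+c_jNi\pmod{VL}.
\end{equation}
So by \eqref{rules},
\begin{equation}\label{telescope}
\left(1-\zeta u_j^{c_jN}\right)F_{j,\zeta}\equiv\sum_{0\le w<N}\zeta^wu_j^{f_j(w)}\pmod{t^{VL}},
\end{equation}
and likewise with $V$ in place of $N$. The right side of \eqref{telescope} has rank $O(N)$.

If $c_j\in\Q$, then $\rk F_{j,\zeta}=O(N)$. Indeed,
\[\left(1-\zeta u_j^{c_jN}\right)^{-1}=\left(1-\zeta u_j^{c_jV}\right)^{-1}\sum_{0\le i<K_1}\zeta^iu_j^{c_jNi}.\]
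Write $c_jNi=s_i+V\gamma_i$ with $0\le s_i<V$ and $\gamma_i\in\Z_p$. The $\gamma_i$ are rational numbers of bounded size and bounded denominator. They take $O(1)$ values, so this series has rank $O(1)$.

Let $\mathcal X\subset\Q_p^D$ be the $\Q$-span of $\Q^D$ and the exponent vector of $u^c$. If $j\neq0$ is active and $c_j\notin\Q$, then the exponent vector of $u_j^{c_j}$ is not in $\mathcal X$. Otherwise, comparing irrational coordinates gives $u_j=u$ and $c_j\in\Q+\Q c$. As $c_j^2$ and $c^2$ are rational, this forces $c_j\in\Q c$, contrary to hypothesis. Put
\[\Pi:=\prod_j\left(1-u_j^{\pm(|k|-1)c_j}\right),\]
the product being over these $j$. We choose the signs so that all the exponent vectors are positive in some ordering of the $\Q$-vector space $\Q_p^D/\mathcal X$. Then $\Pi-1$ is a combination of monomials with exponent vectors outside $\mathcal X$.

Since $1-\zeta Z$ divides $1-Z^{|k|-1}$, we now have $\rk(\Pi^NF_{j,\zeta})=O(N)$ for every active $j\ne0$. Fix $\zeta$ with $a_{0,\zeta}\neq0$, and put $\Pi_0(Z):=(1-Z^{|k|-1})/(1-\zeta Z)$. Then $\Pi_0(\zeta^{-1})\ne0$. By \eqref{telescope},
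\[\Pi_0(u^{cN})\,\Pi^N\Psi-a_{0,\zeta}\,\Pi_0(\zeta^{-1})\,\Pi^N\frac TuF_{0,\zeta}\]
has rank $O(N)$. Multiplying by $1-\zeta u^{cV}$, we conclude that
\begin{equation}\label{upper}
\rk\Theta=O(\rk\Psi+N),\qquad\text{where }\Theta:=\Pi^N\frac Tu\sum_{0\le w<V}\zeta^wu^{f(w)}.
\end{equation}

For $0\le w<V$, write $f(w)=s(w)+Ve(w)$ with $0\le s(w)<V$ and $e(w)\in\Z_p$. Put
\[\Theta_w:=U_V\left(u^{V-s(w)}\Theta\right).\]
A term $P_i(t)G_i(t^V)$ of $\Theta$ contributes to $\Theta_w$ the product of $G_i$ and a polynomial of degree at most $D$. So by \eqref{upper}, the dimension $\varrho$ of the span of the $\Theta_w$ modulo $t^L$ satisfies
\begin{equation}\label{upper2}
\varrho\le C(\rk\Psi+V/K_1),
\end{equation}
with $C$ independent of the $K_i$. Fix $K_1\ge8C$. It remains to show that $\varrho\ge V/4$.

\emph{Step 2: computing $\Theta_w$.}
We use $U_V=U_{K_1}U_N$. By \eqref{U}, only the summands of $\Theta$ with index $w+Ni$ survive $U_N$. Using \eqref{linear}, we find that
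\[\Theta_w\equiv\zeta^wu^{e(w)}\phi_{\lfloor w/N\rfloor}\pmod{t^L},\qquad
\phi_\nu:=u\,U_{K_1}\left(\Pi\,\frac Tu\sum_{i=-\nu}^{K_1-1-\nu}\zeta^iu^{ci}\right).\]
Here $0\le\nu<K_1$. The series $\phi_\nu$ depend on $V$ only through $\zeta$, and we make the choices below for all $\zeta\in k$ at once.

By \eqref{U}, the term $1$ of $\Pi$ contributes exactly $T$ to $\phi_\nu$. Now $U_{K_1}$ maps a monomial with exponent vector $\mathbf v$ to a polynomial times a monomial with exponent vector in $\mathbf v/K_1+\Q^D$. Since $T/u=u^{-1}-1$, it follows that $\phi_\nu-T$ is a $k[t]$-combination of monomials with exponent vectors outside $\mathcal X$.

Fix a zero $t_0$ of $u$. Write each of these monomials as $u^\gamma\pi$, where $\pi$ does not involve the factor vanishing at $t_0$. If $\pi$ has integer exponents, then $\gamma\notin\Q+\Q c$. Sort these $\pi$, together with $1$, into classes according to their exponent vectors modulo $\Z^D$. For each class take the monomial $\pi_l$ with the coordinatewise smallest exponents, so that every member is a polynomial multiple of $\pi_l$.

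Let $\varphi_1,\dots,\varphi_m$ be as in Lemma \ref{indep}. The powers $t^i$ with $i<\deg u$ form a basis of $k[t]$ over $k[u]$. So we can write
\[\phi_\nu=\sum_\mu\varphi_\mu G_{\nu,\mu},\]
where each $G_{\nu,\mu}$ is a $k$-combination of powers $u^\gamma$, with $\gamma$ in a fixed finite set $\Gamma\subset\Z_p$. Number the $\varphi_\mu$ so that $T$ has a nonzero coefficient $G\in k[u]$ at $\varphi_1$. Then
\begin{equation}\label{first}
G_{\nu,1}=G+\big(\text{a combination of }u^\gamma\text{ with }\gamma\in\Gamma'\big),\qquad\Gamma':=\Gamma\setminus(\Q+\Q c).
\end{equation}

\emph{Step 3: many of the $\Theta_w$ are independent.}
Take $\Delta\ge\deg G$ as in Lemma \ref{indep}, with $r=|\Gamma|$. Let $\mathcal W$ be the set of $w\in[0,V)$ for which there is no congruence
\[e(w)\equiv e(w')+\gamma+i\pmod{K_2V},\qquad 0\le w'<V,\quad|i|\le\Delta,\]
with either $\gamma\in\Gamma'$, or $\gamma=0$ and $w'\neq w$. Fix
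\[K_2\ge4(|\Gamma|+1)C(c)(\Delta+1)^2,\qquad K_3\ge12DmK_2.\]
Lemma \ref{spacing}, applied with $K=K_2$ and with $\Delta+1$ in place of $\Delta$, gives $|\mathcal W|\ge V/2$ for large $V$. (The value of $K'$ depends on $K_3$, but it affects only the term $o(V)$.)

The set $\mathcal E:=\{e(w)+\gamma:w\in\mathcal W,\ \gamma\in\Gamma\}\subset\Z/K_2V\Z$ contains at most $|\Gamma|$ of any $\Delta$ consecutive residues. A relation $\sum_{w\in\mathcal W}\lambda_w\Theta_w\equiv0\pmod{t^L}$ is therefore of the form \eqref{relation}, with levels $K_2V$ and $K_3$. Its associated vector determines the $\lambda_w$. Indeed, by \eqref{first} and the definition of $\mathcal W$, the entry at $(1,e(w)+\deg G)$ is $\lambda_w\zeta^w$ times the leading coefficient of $G$. By Lemma \ref{indep}, the space of such relations has dimension at most $3DmK_2V/K_3\le V/4$. Hence $\varrho\ge V/4$, and \eqref{upper2} gives $\rk\Psi\ge V/(8C)$.
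\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $R(n)=H(An+B)$, condition \eqref{test} says that $p^\alpha\mid h(x,m)$ for all $x\in\N$ and all $m\equiv B\pmod A$. Kummer's theorem states that for $y\in\Z$ and $m\ge0$,
\begin{equation}\label{kummer}
\operatorname{ord}_p\binom ym=\#\{i\ge1:(y\bmod p^i)<(m\bmod p^i)\}.
\end{equation}
If $m\ge0$ and $m\equiv B_0\pmod{p^e}$, then $(m\bmod p^i)\ge(B_0\bmod p^i)$ for all $i$. So \eqref{simpletest} implies \eqref{test}.

Conversely, suppose that \eqref{simpletest} fails at $x$. For large $j$, the residue $y_0$ of $Q(x)$ modulo $p^j$ is at least $B_0$, by \eqref{kummer}. Choose $m'\ge0$ with $m:=B_0+p^jm'\equiv B\pmod A$. Let $M$ be a period of $\chi$. Since $x\ne0$ and $j$ is large, there is a positive $x'\equiv x\pmod{Mp^\alpha}$ with $Q(x')\equiv y_0+p^jm'$ modulo a power of $p$ exceeding $y_0+p^jm'$. By \eqref{kummer}, $\operatorname{ord}_p\binom{Q(x')}m\le\operatorname{ord}_p\binom{Q(x)}{B_0}$. Hence $p^\alpha\nmid h(x',m)$, and \eqref{test} fails.

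In this case $H(An+B)$ is not identically zero modulo $p^\alpha$, by Theorem \ref{main}. Since it vanishes for very negative $n$, the difference $H(An+A+B)-H(An+B)$ is not identically zero modulo $p^\alpha$ either. By Theorem \ref{main} again, the difference is nonzero modulo $p^\alpha$ for $\gg X^{1/3}$ integers $0\le n\le X$. For each of them, one of its two terms is not congruent to $c$.
\end{proof}

\section{Proof of Theorems \ref{beyond} and \ref{ASD}}\label{ProofOthers}

We say that a function $P\colon\Z\to\bar k$ has \emph{degree} $j$ if $P(z)=\sum_{i\le j}\lambda_i\binom zi$ with $\lambda_j\ne0$. Write $z_0,z_1,\dots$ and $j_0,j_1,\dots$ for the digits of $z$ and $j$ in base $p$. By Lucas' theorem, $P$ has degree $j$ exactly when it is a nonzero multiple of $\prod_iz_i^{j_i}$ plus a combination of the corresponding products for smaller $j$. The functions of degree less than $p^l$ are those of period $p^l$. Part (2) of the next lemma is a form of the weight bound in \cite{MCJ}.

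\begin{lemma}\label{degree}
Let $0\le j<p^l$.
\begin{enumerate}
\item If $\phi(z)=e+cz+\eta z^2$ with $e\in\Z_p$, $c\in\Z_p^\times$, and $\eta\in p\Z_p$, then $\binom{\phi(z)}j$ has degree $j$ modulo $p$.
\item A function of degree $j$ is nonzero on at least $\prod_{i<l}(p-j_i)$ classes modulo $p^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function of period $p^l$ has degree $j$ exactly when it is a polynomial of degree $j_{l-1}$ in $z_{l-1}$ whose leading coefficient, as a function of the lower digits, has degree $j\bmod p^{l-1}$. This gives (2) by induction on $l$. For (1), the $i$th digit of $\phi(z)$ is congruent to $cz_i$ plus a function of $z_0,\dots,z_{i-1}$. So (1) follows from Lucas' theorem by the same induction.
\end{proof}

\begin{proposition}\label{single}
A standard series $\Phi$ with $D=1$ and exactly one active index has $\gg X^{\tau_p}$ nonzero coefficients of index at most $X$.
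\end{proposition}

\begin{proof}
Here $T=t$ and $u=1-t$. By Lemma \ref{local}, for a fixed large level $L_0$,
\[\Psi:=U_{L_0}\Phi=\frac tu\,\bbS\left(g(w)u^{f(w)}\right),\qquad g(w)=\sum_\zeta a_\zeta\zeta^w,\qquad f(w)=c(w+\delta)+\eta(w+\delta)^2,\]
where $g\ne0$, $c$ is a unit, and $0\ne\eta\in p\Z_p$. The derivative $f'$ maps $\Z_p$ onto $c+2\eta\Z_p$. Fix a positive integer $c_1$ in this class, and fix a level $C\ge c_1|k|$.

Let $J$ be a large level, and put $V:=C^2J$. Choose an integer $w_0\in[0,V)$ with $f'(w_0)\equiv c_1+V\pmod{pV}$. Let $s\in[0,V)$ be the residue of $f(w_0)$. Then
\[\frac{f(w_0+Vz)-s}V=e_1+c_1z+V\phi(z),\]
where $e_1$ is an integer with $-CJ<e_1\le V-CJ$, and $\phi$ is as in Lemma \ref{degree}(1). Moreover, $f(w)\equiv s\pmod V$ only if $w\equiv w_0\pmod V$. By \eqref{U} and \eqref{rules}, we get $U_V(u^{V-s}\Psi)=t\,\Xi$, where
\[\Xi:=\bbS\left(g(w_0+z)u^{e_1+c_1z}(1-t^V)^{\phi(z)}\right)=\sum_{j\ge0}(-1)^jt^{Vj}u^{e_1}G_j(u^{c_1})\]
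and $G_j$ is the rational function
\[G_j(Z):=\sum_{z\ge0}g(w_0+z)\binom{\phi(z)}jZ^z.\]
By Lemma \ref{degree}(1), $G_j$ has a pole of order exactly $j+1$ at each $\zeta^{-1}$ with $a_\zeta\ne0$. It has no other poles and vanishes at infinity.

Fix $j<J$. Modulo $t^{V(j+1)}$, the series $\Xi$ agrees with the sum of its first $j+1$ terms. This sum is a rational function of $t$ of degree less than $Vj+e_1$. Since $p\nmid c_1$, it has poles of order exactly $j+1$ at the points where $u^{c_1}=\zeta^{-1}$ and $a_\zeta\ne0$. These points are different from $0$ and $1$. The only other possible finite pole occurs when $e_1<0$; it lies at $t=1$ and has order less than $CJ$.

By partial fractions, for $n$ in the interval
\[I_j:=[Vj+\max(e_1,0),\,V(j+1)),\]
the coefficient of $t^n$ in $\Xi$ is $\sum_\lambda\lambda^nP_\lambda(n)$. Here $\lambda$ runs over at most $C$ distinct elements of $\bar k^\times$, and some $P_\lambda$ has degree exactly $j$.

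Put $J':=J$ if $e_1\ge0$, and $J':=CJ$ otherwise. All the $P_\lambda$ have period $J'$, the interval $I_j$ has length at least $CJ'$, and the numbers $\lambda^{J'}$ are distinct. By Vandermonde's determinant, each class modulo $J'$ on which some $P_\lambda$ is nonzero contains an $n\in I_j$ with nonzero coefficient. By Lemma \ref{degree}(2), the number of nonzero coefficients of $\Xi$ of index below $VJ$ is thus at least
\[\sum_{j<J}\ \prod_{i<\log_pJ}(p-j_i)=\left(\frac{p(p+1)}2\right)^{\log_pJ}=J^{3\tau_p}.\]
Each coefficient of $\Psi$ affects at most two coefficients of $\Xi$. So $\Psi$, and hence $\Phi$, has $\gg J^{3\tau_p}$ nonzero coefficients of index $O(V^2J)=O(J^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
In (2), $\chi$ is admissible. In (1) we may assume this after replacing $\chi$ by $\chi^*$, which doubles $H$, and raising $\alpha$ by one if $p=2$. With $u=1-t$, Lemma \ref{sum} gives
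\begin{equation}\label{folded}
\sum_nH(n)t^n\equiv\bbS\left(\one_\Omega(x)\,x\chi^*(x)\,u^{Q(x)}\right)\pmod{p^\alpha}.
\end{equation}

(1) The function $\one_\Omega(x)x\chi^*(x)$ is not zero modulo $p^\alpha$. Divide it by the largest possible power of $p$ and reduce modulo $p$. Let $x_0$ be in the support of the result, and choose $s\in\N$ very close $p$-adically to $-Q(x_0)$. Multiplying by the polynomial $tu^{s-1}$ gives a standard series with a single index, which is active. This multiplication increases the number of nonzero coefficients by at most a constant factor, so Proposition \ref{single} gives the claim.

(2) We have
\begin{equation}\label{tB}
t^B=\frac tu\sum_{j=1}^B(-1)^{j-1}\binom{B-1}{j-1}u^j.
\end{equation}
Reduce \eqref{folded} modulo $p$, multiply by $t^B$, and apply $U_{p^\alpha}$. By \eqref{U}, the reduction of $\sum_nH(p^\alpha n-B)t^n$ is a standard series with indices $1\le j\le B$ and exponents $(Q(x)+j)/p^\alpha$. The binomial coefficients in \eqref{tB} are units, since $B\le p$. As the period of $\chi^*$ is prime to $p$, the set $\Sigma_j$ consists of all units $x\in\Omega$ with $x^2\equiv a-jb\pmod{p^\alpha}$. So $j$ is active exactly when $\big(\frac{a-jb}p\big)=1$, and Proposition \ref{single} applies.
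\end{proof}

\begin{proof}[Proof of Theorem \ref{ASD}]
For $y\in\Z$ and $m\in\N$, put
\[E(y,m):=(-1)^{m-1}\binom{y-1}{m-1}=\prod_{0<l<m}\frac{l-y}l.\]
Suppose that $p^e\mid m$ with $e\ge1$. Then
\begin{equation}\label{E}
E(y,m)\equiv0\pmod{p^e}\ \text{ if }p\nmid y,\qquad E(py,m)\equiv E(y,m/p)\pmod{p^e}\ \text{ for all }y.
\end{equation}
The first congruence holds because $yE(y,m)=\pm m\binom ym$. For the second, the factors of $E(py,m)$ with $p\mid l$ give $E(y,m/p)$. In the other factors, the numerators and the denominators run through the same units modulo $p^e$.

Now let $m=p^\alpha n$. By \eqref{tB} and Lemma \ref{sum}(2),
\[H_{a,b,\chi}(m-B)\equiv\sum_{i=1}^B(-1)^{i-1}\binom{B-1}{i-1}\bbS\big(x\chi(x)E(Q(x)+i,m)\big)\pmod{p^\alpha}.\]
The hypotheses imply that $B<p$, and that $p\mid Q(x)+i$ only if $i=j$ and $p\mid x$. By \eqref{E}, all other terms vanish. For $x=pw$ we have $Q(x)+j=p^2\big(\frac{w^2-a'}b+1\big)$. So $\frac{w^2-a'}b$ is an integer on the support of $\chi'$, and two applications of \eqref{E} give
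\[x\chi(x)E(Q(x)+j,m)\equiv p\,w\chi'(w)\,E\left(\frac{w^2-a'}b+1,\frac m{p^2}\right)\pmod{p^\alpha}.\]
The theorem follows from \eqref{rules} and Lemma \ref{sum}(2).
\end{proof}

\section{Fishburn numbers and torus knots}\label{Examples}

Let $\chi=\left(\frac{12}\cdot\right)$ and $Q(x)=(x^2-1)/24$, so that $H=-2\xi$ and $\chi^*=2\chi$. Since the $\xi(n)$ are integers, our results apply to every prime.

Let $s$ be the largest residue modulo $p$ of a value $Q(x)$ with $(x,6p)=1$. By Hensel's lemma, such values approximate $s-p$ arbitrarily well in $\Z_p$. By \eqref{kummer}, the test \eqref{simpletest} for $\xi(An+B)\equiv0\pmod{p^\alpha}$ therefore requires that $p^\alpha\mid A$ and that $B\equiv-j\pmod{p^\alpha}$ with $1\le j\le p-1-s$. These are the congruences of \cite[Theorem 1.2]{St}. For $p=2$ and $p=3$ there are none, since $s=p-1$. We obtain the following quantitative form of the conjectures in \cite{GKR,St}.

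\begin{corollary}
The following are true.
\begin{enumerate}
\item Any congruence $\xi(An+B)\equiv c\pmod{p^\alpha}$ other than those just described fails for $\gg X^{1/3}$ integers $0\le n\le X$. In particular, every arithmetic progression contains $\gg X^{1/3}$ indices up to $X$ at which $\xi$ is odd, and $\gg X^{1/3}$ at which it is even.
\item For every prime $p$, we have $p\nmid\xi(n)$ for $\gg X^{\tau_p}$ integers $n\le X$. If $p\ge5$ and $\big(\frac{-23}p\big)=1$, the same holds for $\xi(p^\alpha n-1)$, for each $\alpha$.
\item If $A_1\ne A_2$, then $\xi(A_1n+B_1)$ and $\xi(A_2n+B_2)$ have opposite parity for $\gg X^{1/3}$ integers $0\le n\le X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Corollary \ref{cor} and Theorem \ref{beyond}. In (3), two nonzero terms can occur in the same sum \eqref{test} only if $A_1/A_2$ is both a power of $2$ and a ratio of odd squares. This is excluded. So each progression must pass the test separately, and neither does.
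\end{proof}

Theorem \ref{ASD} shows that progressions with different moduli can be linked at other primes. Following \cite{St}, let $\xi_{r,s}(n)$ be the coefficient of $(1-q)^n$ in $q^sF(q^r)$. This corresponds to $b=24/r$ and $a=1-24s/r$. For $(r,s)=(-1,0)$ we have $a-b=25$, and hence
\[\xi_{-1,0}(5^\alpha n-1)\equiv-5\sum_{m<5^{\alpha-2}n}\xi_{-1,0}(m)\pmod{5^\alpha}\qquad(\alpha\ge2).\]
This explains the value $\xi_{-1,0}(24)\equiv20\pmod{25}$, which Straub computed to show that the digit condition is needed. Taking $r=1$ and $s=23(p^2-1)/24$, we find that for every prime $p\ge5$ and all $\alpha\ge2$,
\[\sum_{i=0}^s(-1)^i\binom si\xi(p^\alpha n-1-i)\equiv\left(\frac{12}p\right)p\,\xi(p^{\alpha-2}n-1)\pmod{p^\alpha}.\]

Strange identities are also known for Hikami's series attached to the knots $T(2,2m+1)$ \cite{Hi}, for the knots $T(3,2^t)$ \cite{Bi}, and now for all positive torus knots \cite{CG}. In each case the Taylor coefficients are integers of the form $-\frac12H_{a,b,\chi}(n)$. So Theorem \ref{main} applies at every prime, including to relations between different knots. For example, Hikami's series $F_2^{(0)}$ has $a=9$ and $b=40$. Its coefficients satisfy $\xi_2^{(0)}(11^\alpha n-B)\equiv0\pmod{11^\alpha}$ for $B=1,2,3$ \cite{GKR}. By Theorem \ref{beyond}, the next one, $\xi_2^{(0)}(11^\alpha n-4)$, is prime to $11$ for $\gg X^{0.58}$ integers $n\le X$.

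Our arguments use only a power of $X$ of the available indices, and they do not reach the following statement, which we leave open.

\begin{conjecture}
If $H$ is $p$-integral and \eqref{simpletest} fails, then the integers $n\ge0$ with $H(An+B)\not\equiv0\pmod{p^\alpha}$ have positive lower density.
\end{conjecture}

\end{document}
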